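\documentclass[preprint,amssymb,amsmath,aps,floatfix,nofootinbib]{revtex4-1}

\newcommand{\A}{{\cal A}}
\newcommand{\mb}{{\bar m}}
\begin{document}

\title{Relations of gluonic correlators at all twists and arbitrary momentum transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express all 36 components of the light--cone correlator of two gluon field strengths, from twist two to twist six, in terms of twist--two distributions, F--type three--parton correlators, and the local operators $F^2$ and $F\tilde F$. The relations are exact consequences of the equations of motion and hold for any spin, mass and momentum transfer. The known twist--three relations for the transversely polarized nucleon are a special case. New cases include the twist--three gluon GPDs at nonzero skewness, the twist--four distributions associated with the nucleon mass, and a Wandzura--Wilczek relation for gluon transversity.
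\end{abstract}

\maketitle

\section{1. Introduction}

A higher--twist distribution of two partons usually consists of a Wandzura--Wilczek (WW) part~\cite{WW}, fixed by twist--two distributions, and a remainder which measures multi--parton correlations. This decomposition identifies the independent nonperturbative input of a power--suppressed observable. It is also needed to verify that a higher--twist cross section is gauge and frame independent. For quarks it is known at twist three both for ordinary distributions and for generalized parton distributions (GPDs) at arbitrary skewness~\cite{BM,KPST,RW}.

Less is known for gluons. Hatta, Tanaka and Yoshida~\cite{HTY} obtained the decomposition of the distribution ${\cal G}_{3T}(x)$~\cite{Ji92} in the transversely polarized nucleon. Koike, Yabe and Yoshida~\cite{KYY} completed the list of forward twist--three relations for spin $\frac12$, and related operators have been reduced in the matching of transverse--momentum--dependent distributions~\cite{Rein,Alvaro}. Off the forward direction, twist--three relations were derived at zero skewness and to first order in the momentum transfer~\cite{HY,HS}, and sum rules for twist--three gluon GPDs were given in~\cite{GJS}. At twist four, Ji~\cite{Ji20} introduced distributions whose integrals enter the nucleon mass. Hatta and Zhao~\cite{HZ} decomposed one combination of them, the scalar $F^{\mu\nu}(0)F_{\mu\nu}(z)$. Wen and Yoshida~\cite{WY} recently rewrote its separate terms using multi--parton correlators together with a two--gluon correlator with two transverse derivatives. The general two--gluon correlator has been parametrized~\cite{LP}, and the operator with one pair of contracted indices has been split into Lorentz representations~\cite{GL}. Neither of these classifications expresses the higher twists through three--parton correlators.

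In this paper we solve the problem for the whole correlator $\langle P'|F^{\mu\nu}(0)WF^{\rho\sigma}(\lambda n)|P\rangle$, with four open indices and arbitrary states. We show that every component is an explicit integral transform of
\begin{itemize}
\item[(i)] the twist--two gluon distributions (unpolarized, helicity and transversity),
\item[(ii)] F--type three--gluon and quark--gluon correlators, which contain no derivatives,
\item[(iii)] the matrix elements of the two local operators $F^2$ and $F\tilde F$.
\end{itemize}
The result is given in Eqs.~(\ref{sol1}), (\ref{sol2}) and (\ref{sol3}). No expansion in the mass, the skewness or the momentum transfer is made, and item (iii) cannot be omitted. We further show that two--gluon operators with any number of covariant derivatives contain no new two--gluon information.

The method is a variant of the nonlocal operator product expansion~\cite{BB} in which the separation never leaves the light cone. We use the null--tetrad components of Newman and Penrose~\cite{NP} and integrate the field equations along a light ray, as in the characteristic initial value problem for a free Maxwell field~\cite{Penrose}. The idea of generating light--ray operators with `bad' components by a Lorentz transformation is taken from the work of Braun, Manashov and Rohrwild on evolution kernels~\cite{BMR}. What we add is the solution of the resulting system for two gluons, including all interaction terms and total derivatives.

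As applications, we obtain the twist--three gluon GPDs at nonzero skewness and show that they are continuous whenever their input is, unlike their quark counterparts. In the forward limit we give the WW part of every component for a target of any spin, decompose the chromoelectric and chromomagnetic distributions of~\cite{Ji20} separately, and recover the results of~\cite{HTY,KYY} as a check.

\section{2. Gluon correlators from twist two to twist six}

\subsection{2.1. Two--gluon correlator}

Let $(n,p,m,\mb)$ be a tetrad of null vectors, with $n$ and $p$ real and $\mb=m^*$. Their only nonzero products are $n\cdot p=-m\cdot\mb=1$, so that
\begin{equation}
g^{\mu\nu}=n^\mu p^\nu+p^\mu n^\nu-m^\mu\mb^\nu-\mb^\mu m^\nu\,. \label{metric}
\end{equation}
Contractions are written as subscripts, e.g., $F_{nm}=F_{\mu\nu}n^\mu m^\nu$. The six components of the field strength are
\begin{equation}
\phi_0=F_{nm}\,,\qquad \phi_1=\tfrac12\left(F_{np}+F_{\mb m}\right),\qquad \phi_2=F_{\mb p}\,, \label{phi}
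\end{equation}
and $\phi_{\bar0},\phi_{\bar1},\phi_{\bar2}$, obtained by $m\leftrightarrow\mb$. The two triplets have opposite chirality. For the usual choice $n^\mu=\delta^\mu_-/P^+$, $p^\mu=P^+\delta^\mu_+$, $m^i=(1,i)/\sqrt2$, one has $\phi_0\propto F^{+1}+iF^{+2}$, $\phi_1=\frac12(F^{+-}+iF^{12})$ and $\phi_2\propto F^{-1}-iF^{-2}$. Unless stated otherwise, however, the tetrad is not tied to the hadron momenta.

For $A,B\in\{0,1,2,\bar0,\bar1,\bar2\}$ we define
\begin{equation}
\hat G_{AB}(\lambda)=\langle P'|\phi_A(0)W\phi_B(\lambda n)|P\rangle\,,\qquad
G_{AB}(x)=\int\frac{d\lambda}{2\pi}e^{i\lambda x}\hat G_{AB}(\lambda)\,, \label{G}
\end{equation}
where $W$ is the straight adjoint Wilson line. A hat always denotes the $\lambda$--representation, and we abbreviate $\langle P'|\cdots|P\rangle$ to $\langle\cdots\rangle$. The two states are arbitrary, and one of them may be the vacuum. With $\Delta=P'-P$ and $\zeta=-\Delta_n$, exchanging the two fields gives
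\begin{equation}
G_{AB}(x)=G_{BA}(\zeta-x)\,. \label{exch}
\end{equation}
Every identity below has a \emph{barred partner}, obtained by $m\leftrightarrow\mb$ with explicit factors of $i$ unchanged.

A component with indices $a,b$, barred or not, has twist $2+a+b$. At twist two, $G_{\bar00}$ contains the unpolarized and helicity distributions, while $G_{00}$ and $G_{\bar0\bar0}$ contain gluon transversity. We shall also need the scalar
\begin{equation}
I=\hat G_{02}(0)-\hat G_{11}(0) \label{I}
\end{equation}
and its partner $\bar I$. From (\ref{metric}), $\langle F^{\mu\nu}F_{\mu\nu}\rangle=4(I+\bar I)$, and $\langle F^{\mu\nu}\tilde F_{\mu\nu}\rangle$ is proportional to $I-\bar I$.

We work in the same setting as~\cite{HTY,KYY}. Light--ray operators are generating functions of local operators, and the four--dimensional field equations hold inside matrix elements. The correlators are distributions of compact support in $x$, so that $\hat G_{AB}(\lambda)$ is an entire function. Terms like $\delta(x)$ are allowed, and no boundary condition at $\lambda\to\pm\infty$ is used. We comment on renormalization at the end.

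\subsection{2.2. F--type three--parton correlators}

Our conventions are $D_\mu=\partial_\mu+igA_\mu$ and $D^\mu F^a_{\mu\nu}=g\bar\psi\gamma_\nu t^a\psi$, summed over flavors. Two components of the color current will appear,
\begin{equation}
j_0^a=\frac g2\,\bar\psi\gamma_n t^a\psi\,,\qquad j_1^a=\frac g2\,\bar\psi\gamma_\mb t^a\psi\,.
\end{equation}
For $b=0,1$ we define
\begin{align}
J_{Ab}(x)&=\int\frac{d\lambda}{2\pi}e^{i\lambda x}\langle\phi_A(0)Wj_b(\lambda n)\rangle\,, \label{J}\\
N_{Ab}(x_1,x_2)&=\int\frac{d\lambda}{2\pi}\frac{d\tau}{2\pi}e^{i\lambda x_1+i\tau(x_2-x_1)}
\langle\phi_A(0)Wg\phi_{\bar0}(\tau n)W\phi_b(\lambda n)\rangle\,, \label{N}
\end{align}
with the three color indices in (\ref{N}) contracted by $if_{abc}$. Wilson lines are suppressed from here on. These correlators enter only through the combinations
\begin{align}
\hat\Sigma_{Ab}(\lambda)&=\Big\langle\lambda\,\phi_A(0)j_b(\lambda n)-i\int_0^\lambda d\tau\,\tau\,\phi_A(0)g\phi_{\bar0}(\tau n)\phi_b(\lambda n)\Big\rangle\,, \label{Sig}\\
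\hat Y_b(\lambda)&=\Big\langle j_0(0)\phi_b(\lambda n)+\phi_0(0)j_b(\lambda n)-i\int_0^\lambda d\tau\,\phi_0(0)g\phi_{\bar0}(\tau n)\phi_b(\lambda n)\Big\rangle\,. \label{Y}
\end{align}
The $\tau$--integrals are elementary. In terms of $q=[\delta(x-x_2)-\delta(x-x_1)]/(x_2-x_1)$, which is regular at $x_1=x_2$,
\begin{align}
\Sigma_{Ab}(x)&=-i\frac{\partial}{\partial x}J_{Ab}(x)+i\int dx_1dx_2\,N_{Ab}(x_1,x_2)\frac{\partial q}{\partial x_2}\,, \label{Sigx}\\
Y_b(x)&=J_{b0}(\zeta-x)+J_{0b}(x)+\int dx_1dx_2\,N_{0b}(x_1,x_2)\,q\,. \label{Yx}
\end{align}
For $b=0$ and $A=0,\bar0$ only `good' fields occur, and $J$ and $N$ are the off--forward versions of the familiar genuine twist--three correlators.

\subsection{2.3. D--type correlators}

By a D--type correlator we mean $\langle\Psi_1(0)\Psi_2(\lambda n)\rangle$, where $\Psi_1$ and $\Psi_2$ are tetrad components of tensors $D\cdots DF$. If each point $\tau n$ of the light ray is displaced by an infinitesimal vector $v(\tau)$, the standard formula for the variation of a Wilson line~\cite{BB} gives
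\begin{equation}
\delta\big[\Psi_1(0)\Psi_2(\lambda n)\big]=\big(D_{v(0)}\Psi_1\big)\Psi_2+\Psi_1D_{v(\lambda)}\Psi_2
-i\int_0^\lambda d\tau\,\Psi_1\,gF_{n\,v(\tau)}(\tau n)\,\Psi_2\,. \label{var}
\end{equation}
The D--type correlators of~\cite{HTY,KYY} have a transverse derivative $D_v$ at an intermediate point $\mu n$. By (\ref{var}), applied to the segment from $\mu n$ to $\lambda n$, such an operator equals $\Psi_1D_v\Psi_2-i\int_\mu^\lambda d\tau\,\Psi_1gF_{nv}(\tau n)\Psi_2$. It is therefore enough to consider derivatives at the end points.

\section{3. Relations between the correlators}

We begin with the field equations. Using (\ref{metric}), their $n$ and $\mb$ components are
\begin{align*}
2j_0&=-D_nF_{np}+D_mF_{n\mb}+D_\mb F_{nm}\,,\\
2j_1&=-D_nF_{\mb p}+D_pF_{n\mb}+D_\mb F_{\mb m}\,.
\end{align*}
The Bianchi identity gives $D_mF_{n\mb}=D_\mb F_{nm}-D_nF_{\mb m}$ and $D_pF_{n\mb}=D_\mb F_{np}-D_nF_{\mb p}$. Hence
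\begin{equation}
D_\mb\phi_b=D_n\phi_{b+1}+j_b\qquad(b=0,1)\,. \label{eom}
\end{equation}

Next, keep the states fixed and change the tetrad by the Lorentz transformation
\begin{equation}
n\to n+\varepsilon\mb+\varepsilon^*m+|\varepsilon|^2p\,,\qquad m\to m+\varepsilon p\,,\qquad p\to p\,.
\end{equation}
Let $L=\partial/\partial\varepsilon$ at $\varepsilon=0$, taken at fixed $\varepsilon^*$ and at fixed $\lambda$ or $x$. Then
\begin{equation}
Ln=\mb\,,\qquad Lm=p\,,\qquad Lp=L\mb=0\,,\qquad L\zeta=-\Delta_\mb\,. \label{L}
\end{equation}
At a fixed point in space--time, (\ref{phi}) gives $L\phi_A=c_A\phi_{A+1}$, where $c_0=2$, $c_1=1$, and $c_A=0$ for $A=2,\bar0,\bar1,\bar2$. Changing the tetrad is equivalent to transforming the states. Thus $L$ introduces no new function: it differentiates the parametrization of the correlator on which it acts. If it is applied more than once, the frame is to be fixed only at the end.

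We now evaluate $L\hat G_{Ab}$ at the operator level. The indices rotate as just described, and the point $\tau n$ moves by $v(\tau)=\tau\mb$. By (\ref{var}), the displacement contributes $\lambda\phi_AD_\mb\phi_b$ and the three--gluon term of (\ref{Sig}). After using (\ref{eom}), the derivative $D_n$ on the second field becomes $\partial_\lambda$, and we find
\begin{equation}
L\hat G_{Ab}=c_A\hat G_{A+1,b}+(\lambda\partial_\lambda+2-b)\,\hat G_{A,b+1}+\hat\Sigma_{Ab}\qquad(b=0,1)\,. \label{rot}
\end{equation}
A second identity follows from the constant displacement $v=\mb$, which multiplies the matrix element by $i\Delta_\mb$. We apply it to $\hat G_{0b}$ and use (\ref{eom}) for both fields. Translation along $n$ shows that $D_n$ on the first field acts as $-(\partial_\lambda+i\zeta)$. Therefore
\begin{equation}
i\Delta_\mb\hat G_{0b}=-(\partial_\lambda+i\zeta)\,\hat G_{1b}+\partial_\lambda\hat G_{0,b+1}+\hat Y_b\qquad(b=0,1)\,. \label{tra}
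\end{equation}
It remains to solve (\ref{rot}) and (\ref{tra}).

When $c_A=0$, (\ref{rot}) has a single unknown. For $k\ge1$ the operator $\lambda\partial_\lambda+k$ is invertible on functions regular at $\lambda=0$, since its homogeneous solution is $\lambda^{-k}$. The inverse is
\begin{equation}
(\A_k\hat f)(\lambda)=\int_0^1du\,u^{k-1}\hat f(u\lambda)\,,\qquad
(\A_kf)(x)=x^{k-1}\int_x^{\epsilon(x)\infty}\frac{dy}{y^k}\,f(y)\,, \label{A}
\end{equation}
where $\epsilon(x)=x/|x|$. The second form holds for $x\neq0$, and the first fixes the distribution at $x=0$. We obtain
\begin{equation}
\boxed{\,G_{A,b+1}=\A_{2-b}\big(LG_{Ab}-\Sigma_{Ab}\big)\,,\qquad A=\bar0,\bar1,\bar2,2,\quad b=0,1\,.\,} \label{sol1}
\end{equation}

For $A=0$ there are two unknowns, $G_{1b}$ and $G_{0,b+1}$. In $x$--space, $\partial_\lambda\to-ix$ and $\lambda\partial_\lambda\to-1-x\partial_x$, so (\ref{rot}) becomes
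\begin{equation}
\boxed{\,2G_{1b}=LG_{0b}-\Sigma_{0b}-(1-b-x\partial_x)\,G_{0,b+1}\,.\,} \label{sol2}
\end{equation}
Substituting this into (\ref{tra}), we get
\begin{align}
&\big[(1-b)(x-\zeta)+2x-x(x-\zeta)\partial_x\big]G_{0,b+1}(x)=\rho_b(x)\,, \label{ode}\\
&\rho_b\equiv(x-\zeta)\big(LG_{0b}-\Sigma_{0b}\big)-2\Delta_\mb G_{0b}-2iY_b\,. \label{rho}
\end{align}
Let $\beta_s=\int dx\,x^sG_{0,b+1}$ for $s=0,1,\dots$. The $s$--th moment of (\ref{ode}) reads
\begin{equation}
(s+5-b)\,\beta_{s+1}-\zeta\,(s+2-b)\,\beta_s=\int dx\,x^s\rho_b(x)\,. \label{rec}
\end{equation}
A distribution of compact support is determined by its moments, so the solution is unique once $\beta_0\equiv C_b$ is known. To find $C_b$, set $\lambda=0$ in (\ref{rot}), where $\hat\Sigma$ vanishes. Using $\hat G_{10}(0)=\hat G_{01}(0)$ for $b=0$ and (\ref{I}) for $b=1$, we have
\begin{equation}
C_0=\frac14L\hat G_{00}(0)\,,\qquad C_1=\frac1{12}L^2\hat G_{00}(0)+\frac23I\,. \label{C}
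\end{equation}

To construct the solution, introduce
\begin{equation}
w_b(x)=x^{1-b}(x-\zeta)^2\,,\qquad\Theta(x,y)=\theta(x)-\theta(x-y)\,,\qquad
h_b(x)=\frac{w_b(x)\Theta(x,\zeta)}{\int_0^\zeta dz\,w_b(z)}\,,
\end{equation}
with $h_b(x)=\delta(x)$ for $\zeta=0$. The operator in (\ref{ode}) maps $w_bf$ to $-x(x-\zeta)w_bf'$. It therefore maps $w_b(x)\Theta(x,y)$ to $y(y-\zeta)w_b(y)\delta(x-y)$, and it annihilates $h_b$. Consequently
\begin{equation}
K_b(x,y)=\frac{w_b(x)\Theta(x,y)-h_b(x)\int_0^ydz\,w_b(z)}{y^{2-b}(y-\zeta)^3} \label{K}
\end{equation}
is the Green function with $\int dx\,K_b(x,y)=0$, and we arrive at
\begin{equation}
\boxed{\,G_{0,b+1}(x)=C_b\,h_b(x)+\int dy\,K_b(x,y)\,\rho_b(y)\,,\qquad b=0,1\,.\,} \label{sol3}
\end{equation}
The zeros of the denominator in (\ref{K}) need no prescription. Indeed, integrating the numerator against a smooth function $f(x)$ gives $\int_0^ydz\,w_b(z)\,[f(z)-\int fh_b]$. This vanishes at $y=0$ and $y=\zeta$, and its $y$--derivative contains the factor $w_b(y)$. It thus has zeros of order at least $2-b$ and $3$ at these points, or of order $5-b$ when $\zeta=0$. The quotient is smooth in $y$, so (\ref{sol3}) is well defined for any distribution $\rho_b$ of compact support.

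These formulas reach every component.
\begin{itemize}
\item \emph{Opposite chiralities.} The barred partner of (\ref{sol1}) gives $G_{0\bar0}\to G_{0\bar1}\to G_{0\bar2}$. By (\ref{exch}) we then know $G_{\bar a0}$ for $a=0,1,2$, and (\ref{sol1}) gives $G_{\bar a0}\to G_{\bar a1}\to G_{\bar a2}$. With (\ref{exch}), this accounts for 18 components.
\item \emph{Equal chiralities.} Equations (\ref{sol3}) and (\ref{sol2}) give $G_{00}\to(G_{01},G_{10})$ and $G_{01}\to(G_{02},G_{11})$. By (\ref{exch}) we know $G_{20}$. Then (\ref{sol1}) gives $G_{20}\to G_{21}\to G_{22}$, and (\ref{exch}) gives $G_{12}$. With the barred partners, this accounts for the other 18.
\end{itemize}
The only input has been the twist--two correlators, $J$, $N$, $I$ and $\bar I$. This proves the statement made in the Introduction.

The local input is indispensable. Take $g=0$, the vacuum as the final state, and two gluons of equal helicity and total angular momentum zero as the initial state. Then $G_{\bar00}=0$ by helicity, $G_{00}=G_{\bar0\bar0}=0$ by rotational invariance, and $J=N=0$, whereas $\langle F^2\rangle\neq0$. For $g=0$ our counting parallels the known decomposition of a product of two free massless fields into conserved currents and a finite number of other operators~\cite{FF}.

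Free fields also provide a test of the $\zeta$--dependence of the kernel. For two plane waves with $k_1+k_2=-\Delta$, put $x_i=k_i\cdot n$ and $r_i=k_i\cdot\mb/x_i$. Then $G_{00}=\alpha\,\delta(x-x_2)+(1\leftrightarrow2)$, with $L\alpha=2(r_1+r_2)\alpha$ and $Lx_i=r_ix_i$. Equations (\ref{C}) and (\ref{rho}) give $C_0=\alpha(r_1+r_2)$ and
\begin{equation*}
\rho_0(y)=\alpha r_2\big[(4x_2-2\zeta)\delta(y-x_2)-x_2(y-\zeta)\delta'(y-x_2)\big]+(1\leftrightarrow2)\,.
\end{equation*}
It follows that $\int dy\,K_0\rho_0=\alpha r_2[\delta(x-x_2)-h_0(x)]+(1\leftrightarrow2)$. The terms with $h_0$ cancel in (\ref{sol3}), leaving $G_{01}=\alpha r_2\delta(x-x_2)+(1\leftrightarrow2)$, which is what (\ref{eom}) gives directly.\\

Let us write out the twist--three GPDs. With $\bar P=(P+P')/2$, choose $\bar P_n=1$ and $\bar P_m=0$. Then $\zeta=2\xi$, and $x-\xi$ is the usual symmetric momentum fraction. A twist--two correlator has the form $\sum_i\Gamma_iH_i(x,\zeta,t)$, where $t=\Delta^2$ and the $\Gamma_i$ are spin structures contracted with $n$ and $m$. Since $L\bar P_n=0$,
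\begin{equation}
L\sum_i\Gamma_iH_i=\sum_i\Big[(L\Gamma_i)-\Gamma_i\,\Delta_\mb\frac{\partial}{\partial\zeta}\Big]H_i(x,\zeta,t)\,. \label{LGPD}
\end{equation}
Here $L\Gamma_i$ is read off from (\ref{L}); for example, $L(\bar u'\gamma_nu)=\bar u'\gamma_\mb u$. All eight twist--three components follow, by (\ref{exch}) and barring, from
\begin{align}
G_{\bar01}(x)&=x\int_x^{\epsilon(x)\infty}\frac{dy}{y^2}\big[LG_{\bar00}(y)-\Sigma_{\bar00}(y)\big]\,, \label{gpd1}\\
G_{01}(x)&=x(x-\zeta)^2\bigg\{\frac{3\Theta(x,\zeta)}{\zeta^4}\int dy\,LG_{00}(y) \nonumber\\
&\qquad+\int\frac{dy\,\rho_0(y)}{y^2(y-\zeta)^3}\Big[\Theta(x,y)-\frac{y^2(3y^2-8y\zeta+6\zeta^2)}{\zeta^4}\,\Theta(x,\zeta)\Big]\bigg\}\,. \label{gpd2}
\end{align}

The WW parts of twist--three quark GPDs have jumps at the crossover points, even for smooth input~\cite{KPST}. This does not happen for gluons. Suppose that $\zeta\neq0$ and that $f=LG_{\bar00}-\Sigma_{\bar00}$ and $\rho_0$ are continuous. Then $G_{\bar01}(x)=\int_0^1du\,f(x/u)$ is continuous. For $G_{01}$, (\ref{ode}) says $(G_{01}/w_0)'=-\rho_0/[x(x-\zeta)w_0]$ away from $x=0,\zeta$. L'H\^opital's rule applied to $(G_{01}/w_0)/(1/w_0)$ then gives the same limits from both sides,
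\begin{equation}
G_{01}(0^\pm)=-\frac{\rho_0(0)}{\zeta}\,,\qquad G_{01}(\zeta^\pm)=\frac{\rho_0(\zeta)}{2\zeta}\,.
\end{equation}
Terms concentrated at these two points are excluded, because by (\ref{rec}) the only homogeneous solutions of compact support are multiples of $h_0$. For the WW parts, the hypothesis holds if the twist--two GPDs and their $\zeta$--derivatives are continuous.\\

We close this section with the D--type correlators. Call a correlator \emph{reduced} if it is expressed through twist--two correlators, $I$, $\bar I$, and correlators of three or more fields, which may now carry derivatives. We show that all D--type correlators are reduced, by induction on the total number $k$ of covariant derivatives. The case $k=0$ was settled above.

Assume the statement for $k$. By (\ref{var}) with constant $v$, an outer derivative can be moved from the first field to the second. Hence it suffices to treat $\langle\Psi_1D_v\Psi_2\rangle$, where $\Psi_1\Psi_2$ has $k$ derivatives. For $v=n$ this is $\partial_\lambda\langle\Psi_1\Psi_2\rangle$. For $v=\mb$, (\ref{var}) shows that $L\langle\Psi_1\Psi_2\rangle$ equals $\lambda\langle\Psi_1D_\mb\Psi_2\rangle$, up to a three--field term and terms with rotated indices, which have $k$ derivatives. Division by $\lambda$ is unambiguous for entire functions, so this case is reduced. The case $v=m$ is its barred partner. Finally, up to reduced terms,
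\begin{equation}
L\langle\Psi_1D_m\Psi_2\rangle=\langle\Psi_1D_p\Psi_2\rangle+\lambda\langle\Psi_1D_\mb D_m\Psi_2\rangle
=(\lambda\partial_\lambda+1)\langle\Psi_1D_p\Psi_2\rangle\,.
\end{equation}
In the last step we used (\ref{metric}) and the fact that $[D_\mu,D_\nu]\Psi_2$ and $D^2\Psi_2$ contain at least two fields, the latter by the field equations and the Bianchi identity. Applying $\A_1$ completes the induction. This extends the elimination of the kinematical function $\tilde g(x)$ in~\cite{HTY} to any number of derivatives. In particular, it applies to the operator with two transverse derivatives which is kept as input in~\cite{WY}.

\section{4. Gluon distributions in a hadron of arbitrary spin}

We now set $P'=P$ and use tetrads adapted to the hadron, $P=p+\kappa n$ with $\kappa=M^2/2$. The derivative $L$ leads out of this family. To compensate, introduce the Lorentz generator $L'$ defined by $L'p=\mb$, $L'm=n$ and $L'n=L'\mb=0$. It does not move the light ray, and (\ref{phi}) gives $L'\phi_a=0$ and $L'\phi_{\bar a}=a\,\phi_{\overline{a-1}}$. The combination $R=L-\kappa L'$ preserves $p+\kappa n$ and generates a rotation in the rest frame:
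\begin{equation}
Rn=\mb\,,\qquad Rm=P-M^2n\,,\qquad R\mb=0\,. \label{R}
\end{equation}
On correlators with unbarred indices $L=R$, whereas (\ref{sol1}) for barred $A$ becomes
\begin{equation}
G_{\bar a,b+1}=\A_{2-b}\big(RG_{\bar ab}+\kappa\,a\,G_{\overline{a-1},b}-\Sigma_{\bar ab}\big)\,. \label{f1}
\end{equation}
Equation (\ref{tra}) can now be integrated directly. With $\hat Z_b(\lambda)=\int_0^\lambda d\lambda'\,\hat Y_b(\lambda')$, it gives the first of the following relations, and (\ref{rot}) then gives the second:
\begin{align}
G_{1b}&=G_{0,b+1}+Z_b-\delta_{b1}\,I\,\delta(x)\,, \label{f2}\\
G_{0,b+1}&=\A_{4-b}\big(RG_{0b}-\Sigma_{0b}-2Z_b\big)+\tfrac23\,\delta_{b1}\,I\,\delta(x)\,. \label{f3}
\end{align}

The WW parts of these exact recursions have a closed form. We write $\simeq$ when the F--type terms are omitted. The polarization of the target is described by symmetric traceless tensors $T$ of rank $\ell$ which are orthogonal to $P$. The rank--$\ell$ part of $G_{\bar00}$ is proportional to $T_{n\cdots n}$. Tracelessness implies $T_{m\mb n\cdots n}=-\kappa T_{n\cdots n}$, so (\ref{R}) and its barred partner give
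\begin{equation}
R\bar R\,T_{n\cdots n}=\ell\,R\,T_{mn\cdots n}=-\kappa\Lambda\,T_{n\cdots n}\,,\qquad\Lambda=\ell(\ell+1)\,.
\end{equation}
On the moments $G^{(s)}=\int dx\,x^sG(x)$, the operator $\A_k$ is multiplication by $1/(s+k)$. It commutes with the exchange $x\to-x$. Iterating (\ref{f1}), and using the barred partners for $G_{\bar10}$ and $G_{\bar21}$, we find for each rank
\begin{align}
G^{(s)}_{\bar01}&\simeq\frac{RG^{(s)}_{\bar00}}{s+2}\,,\qquad
G^{(s)}_{\bar02}\simeq\frac{R^2G^{(s)}_{\bar00}}{(s+1)(s+2)}\,,\qquad
G^{(s)}_{\bar11}\simeq\kappa\,\frac{s+2-\Lambda}{(s+2)^2}\,G^{(s)}_{\bar00}\,, \nonumber\\
G^{(s)}_{\bar12}&\simeq\kappa\,\frac{2s+4-\Lambda}{(s+1)(s+2)^2}\,RG^{(s)}_{\bar00}\,, \nonumber\\
G^{(s)}_{\bar22}&\simeq\kappa^2\,\frac{\Lambda^2-(4s+6)\Lambda+2(s+1)(s+2)}{(s+1)^2(s+2)^2}\,G^{(s)}_{\bar00}\,. \label{ww1}
\end{align}
For equal chiralities, (\ref{f2}), (\ref{f3}) and (\ref{sol1}) with $A=2$ yield
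\begin{equation}
G^{(s)}_{ab}\simeq\frac{(s+4-a-b)!}{(s+4)!}\,R^{a+b}G^{(s)}_{00}+\delta_{s0}\,\eta_{ab}\,I\,, \label{ww2}
\end{equation}
where $\eta_{02}=\eta_{20}=\frac23$, $\eta_{11}=-\frac13$, and the other $\eta_{ab}$ vanish.

For the nucleon, with $S^2=-M^2$ and the conventions of~\cite{HTY},
\begin{equation}
G_{\bar00}=\tfrac12\,x\big[G(x)-S_n\Delta G(x)\big]\,,\qquad G_{00}=0\,.
\end{equation}
Inverting (\ref{ww1}) for $\Lambda=0$ and $2$, we obtain the WW relations of twist four, five and six ($0<x<1$):
\begin{align}
G_{\bar11}&\simeq\frac{M^2}{4}\,x\int_x^1\frac{dy}{y}\Big[G(y)-S_n\Big(1-2\ln\frac yx\Big)\Delta G(y)\Big]\,, \nonumber\\
G_{\bar12}&\simeq-\frac{M^2}{2}\,S_\mb\,x\int_x^1\frac{dy}{y}\,\ln\frac yx\;\Delta G(y)\,, \nonumber\\
G_{\bar22}&\simeq\frac{M^4}{4}\int_x^1dy\Big[\Big(1-\frac xy\Big)G(y)+S_n\Big(3-\frac{3x}y-\frac{4x}y\ln\frac yx\Big)\Delta G(y)\Big]\,.
\end{align}

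Consider next the spin--averaged distributions $E(x)$ and $B(x)$ of~\cite{Ji20}. In our normalization they are the Fourier transforms (\ref{G}) of $\langle F^{+-}F^{+-}\rangle$ and $\langle F^{12}F^{12}\rangle$. Parity gives $E+B=4G_{\bar11}$ and $E-B=4G_{11}$. The spin averages of $G_{\bar10}$ and $G_{01}$ vanish by rotational invariance, so (\ref{f1})--(\ref{f3}) give the exact relations
\begin{align}
E(x)+B(x)&=M^2x\int_x^{\epsilon(x)}\frac{dy}{y}\,G(y)-4\A_2\Sigma_{\bar10}\,, \label{EB1}\\
E(x)-B(x)&=-\frac16\langle F^{\mu\nu}F_{\mu\nu}\rangle\,\delta(x)+4Z_1-4\A_3\big(\Sigma_{01}+2Z_1\big)\,. \label{EB2}
\end{align}
The F--type terms integrate to zero, because $\hat\Sigma(0)=\hat Z_1(0)=0$. The scalar distribution studied in~\cite{HZ} involves only $G_{02}+G_{20}-2G_{11}$ and is already fixed by (\ref{f2}). The separation of $E$ and $B$ comes from the Lorentz identity (\ref{rot}). We note that (\ref{EB2}) does not decide whether a net $\delta(x)$ term survives~\cite{Ji20,HZ}, since the F--type terms may also contain one.

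For spin one and higher, $G_{00}$ no longer vanishes~\cite{JM}. Write the rank--two parts as $G_{\bar00}=\frac12T_{nn}\,xf(x)$ and $G_{00}=T_{mm}\,xh(x)/2M^2$, where $f$ is the tensor--polarized gluon distribution and $h$ is gluon transversity. Since $RT_{nn}=2T_{n\mb}$ and $\bar RT_{\mb\mb}=-2M^2T_{n\mb}$, we get
\begin{equation}
\int\frac{d\lambda}{2\pi}e^{i\lambda x}\langle F_{n\mb}(0)F^{+-}(\lambda n)\rangle
\simeq T_{n\mb}\left[x\int_x^1\frac{dy}{y}f(y)-x^3\int_x^1\frac{dy}{y^3}h(y)\right]. \label{spin1}
\end{equation}
With $iF^{12}$ in place of $F^{+-}$, the second term changes sign. The first term is the gluonic analog of the WW relation for the tensor--polarized quark distribution $f_{LT}$ (see~\cite{KK}). The second has no counterpart there, because quark transversity is chiral--odd.

As a check of the interaction terms, we return to the transversely polarized nucleon. Let $F(x_1,x_2)=F(x_2,x_1)=-F(-x_1,-x_2)$ and $G_F$ be the three--gluon and quark--gluon functions of~\cite{HTY}, and let $d(x)=d(-x)$ be the integral of $G_F(x_1,x_2)$ at fixed $x_1-x_2=x$. Contracting the definitions of~\cite{HTY} with the tetrad gives
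\begin{align}
&G_{\bar01}+G_{\bar0\bar1}=-xS_\mb\,{\cal G}_{3T}\,,\qquad J_{\bar00}=J_{\bar0\bar0}=\tfrac i2S_\mb\,d(x)\,, \nonumber\\
&N_{\bar00}=-iS_\mb\big[F(x_1,x_2)-F(x_1,x_1-x_2)\big]\,, \nonumber\\
&N_{\bar0\bar0}=iS_\mb\big[F(x_2,x_2-x_1)+F(x_1,x_1-x_2)\big]\,.
\end{align}
Put $G_{\bar01}=-xS_\mb{\cal G}_1$ and $G_{\bar0\bar1}=-xS_\mb{\cal G}_2$. We abbreviate $F_1=F(x',x'-x)$, $F_2=F(x,x-x')$, $\partial=\partial/\partial x$ and $\partial'=\partial/\partial x'$, and denote the principal value by ${\cal P}$. From (\ref{rot}) and (\ref{Sigx}),
\begin{equation}
2x^2\partial{\cal G}_1+x\Delta G=-\partial d+2\int dx'\,{\cal P}\frac{(\partial+\partial')F(x,x')-\partial F_1-\partial'F_2}{x-x'}\,. \label{c1}
\end{equation}
The source $\Sigma_{\bar0\bar0}$ is odd in $x$. By the barred partner of (\ref{rot}), the even part of $G_{\bar0\bar1}$ is then annihilated by $\lambda\partial_\lambda+4$, so it vanishes. The odd part follows from the barred partners of (\ref{tra}) and (\ref{Yx}):
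\begin{equation}
x^2{\cal G}_2=-\frac d2-\int dx'\,{\cal P}\frac{F_1+F_2}{x-x'}\,. \label{c2}
\end{equation}
For ${\cal G}_{3T}={\cal G}_1+{\cal G}_2$, these two equations give
\begin{align}
2x^2\partial{\cal G}_{3T}+x\Delta G={}&-2\partial d+\frac{2d}{x}+4\int dx'\,{\cal P}\frac{F_1+F_2}{x(x-x')} \nonumber\\
&+\int dx'\,{\cal P}\frac{(\partial+\partial')\big[2F(x,x')-3F_1-3F_2\big]-(\partial-\partial')(F_1-F_2)}{x-x'}\,.
\end{align}
This agrees term by term with the differential equation for ${\cal G}_{3T}$ derived in~\cite{HTY}. The functions of~\cite{KYY} are $\Delta G_{3T}=2({\cal G}_1+{\cal G}_2)$ and $\Delta H_{3T}=2({\cal G}_2-{\cal G}_1)$. Allowing for the opposite sign convention for $g$, (\ref{c2}) is Eq.~(32) of that paper.

\subsection{Beyond the equations of motion?}

Two questions lie outside the present analysis. The first concerns the F--type correlators of twist four and higher, which we have not reduced to a minimal basis. For $\Delta\neq0$ they contain the divergences of twist--two operators. Omitting them is therefore not the same as the `kinematic' approximation of~\cite{BrM}, which retains those descendants. This does not affect the exact relations.

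The second concerns renormalization. Like those of~\cite{HTY,KYY}, our identities follow from the field equations in four dimensions, and in a given subtraction scheme they may acquire finite ${\cal O}(\alpha_s)$ terms. At twist four and $\Delta\neq0$ one such effect is the trace anomaly, which modifies the divergence of the traceless tensor $\phi_{\bar a}\phi_b$. We have not computed these terms. They would be needed to use the relations in a calculation beyond leading order.

\end{document}
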